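# A quantitative hydrodynamic limit for the Gates–Westcott model, uniform over all initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerouvillois proved, without a rate, that the Gates–Westcott growth model converges to the viscosity solution of a non-convex Hamilton–Jacobi equation. We show that on space-time scale $n$ the height function stays within $O((n\log n)^{2/3})$ of that solution. The bound holds simultaneously for all initial conditions, with an absolute constant that depends on no Lipschitz bound or modulus of continuity. Macroscopic deviations have probability at most $e^{-cn^2}$, and the speed $n^2$ is optimal. The error improves to $O(\sqrt{n\log n})$ for smooth solutions, $O(\log^2 n)$ across a strict planar shock, and $O(\log n)$ for planar data of any slope.

## 1. Introduction

### 1.1 The model

Let $\Gamma$ be the set of $\varphi:\mathbb R\times\mathbb Z\to\mathbb Z$ with the following two properties:

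- $\varphi(x,y)-\varphi(x,y+1)\in\{0,1\}$;
- each $\varphi(\cdot,y)$ is upper semicontinuous and piecewise constant, with locally finitely many discontinuities, each of oscillation $1$.

Let $(\omega_y)_{y\in\mathbb Z}$ be independent Poisson processes of intensity $2\,dx\,dt$ on $\{t>0\}$. For $P=(x,t)$ and $P'=(x',t')$, write $P'\preceq P$ if $|x-x'|\le t-t'$, and $P'\prec P$ if moreover $P'\ne P$.

The Gates–Westcott height function $h=h^\varphi$ equals $\varphi$ at time $0$. For $t>0$,
$$
h(P,y)=\begin{cases}\max\{h(P',y):\ P'\prec P,\ \ t'=0\text{ or }P'\in\omega_y\},&P\notin\omega_y,\\[2pt]
\min\{h(P,y-1),\ h(P,y+1)+1\},&P\in\omega_y.\end{cases}\tag{1}
$$
The first line says that terraces spread at unit speed and merge. The second says that a Poisson point raises the height by one when the constraint in $y$ allows it, and otherwise does nothing.

Almost surely all Poisson points have distinct times, and every bounded region is missed by $\omega_y$ for infinitely many $y$ of each sign. So (1) is a finite recursion, and it defines $h^\varphi$ for all $\varphi$ at once. For each $\varphi$ it agrees almost surely with the process of [L], because the two conventions can differ only when a Poisson point falls exactly on a step.

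Let $\bar\Gamma$ be the set of continuous $f:\mathbb R^2\to\mathbb R$ that are nonincreasing and $1$-Lipschitz in $y$. Let $u^f$ be the viscosity solution of
$$
\partial_tu=v(\nabla u),\qquad u|_{t=0}=f,\qquad v(\rho)=\sqrt{\rho_1^2+\tfrac4{\pi^2}\sin^2(\pi\rho_2)}.\tag{2}
$$

### 1.2 Previous results

The model was introduced in [GW]. Prähofer and Spohn computed $v$ and placed the model in the anisotropic KPZ class [PS1]. They also solved its droplet geometry exactly [PS2].

The best result for general data is the theorem of Lerouvillois [L]. If $n^{-1}\varphi_n(n\cdot,\lfloor n\cdot\rfloor)\to f\in\bar\Gamma$ locally uniformly, then almost surely $n^{-1}h^{\varphi_n}(nx,\lfloor ny\rfloor,nt)\to u^f(x,y,t)$ locally uniformly. The proof uses the compactness method of Rezakhanlou [R] and gives no rate. The quantitative estimates of [L] include an $O(\log t)$ variance bound for the stationary process. For linear data with $\rho_2\in(-1,0)$, they also include an $O(n^{-2}\log n)$ bound on the probability of a macroscopic deviation at one point.

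The hydrodynamic limits for domino shuffling [Z] and for the Borodin–Ferrari dynamics [LgT, LT] are also qualitative. Logarithmic fluctuation results in this class, such as [BF, CT], concern stationary or special integrable initial conditions. I know of no rate of convergence for general initial data in any of these models.

### 1.3 New results

Put
$$
\operatorname{Err}_n(\varphi,f)=\sup_{|x|,|y|\le n,\ 0\le t\le n}|h^\varphi-u^f|,\qquad 
\|\varphi-f\|_n=\sup_{|x|,|y|\le 3n}|\varphi-f|,
$$
where $y$ runs over the integers. Let $\|\varphi-f\|_\infty$ be the supremum over $\mathbb R\times\mathbb Z$.

**Theorem 1.** There are absolute constants $c_0,C>0$ with the following property. Let $n,m$ be positive integers with $\log n\le m\le c_0n$, and put $\Lambda=\log(n/m)$. There is an event $\Omega_{n,m}$ of probability at least $1-e^{-m^2/\Lambda}$ on which, for **all** $\varphi\in\Gamma$ and **all** $f\in\bar\Gamma$,
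$$
\operatorname{Err}_n(\varphi,f)\le\|\varphi-f\|_n+C\,(n^2m\Lambda)^{1/3}.
$$

**Theorem 2.** On the same event, for all $\varphi\in\Gamma$ and $f\in\bar\Gamma$, the quantity $\operatorname{Err}_n(\varphi,f)-\|\varphi-f\|_\infty$ is at most:

**(a)** $Cm$, if $f$ is affine, with any slope in $\mathbb R\times[-1,0]$.

**(b)** $C\sqrt{\kappa nm}$, if the space-time gradient of $u^f$ is $(\kappa/n)$-Lipschitz on $\mathbb R^2\times[0,n]$, where $1\le\kappa\le n/m$.

**(c)** $C'm\Lambda$, if $f(z)=\max(\rho_+\cdot z,\rho_-\cdot z)$ and the slopes satisfy, for some $\alpha>0$, the strict shock condition
$$
\lambda v(\rho_+)+(1-\lambda)v(\rho_-)-v(\lambda\rho_++(1-\lambda)\rho_-)\ge\alpha\lambda(1-\lambda),\qquad 0\le\lambda\le1.\tag{3}
$$

Here $C$ is absolute and $C'$ depends only on $\rho_\pm$ and $\alpha$.

Condition (3) holds, for example, for any two distinct slopes with the same second coordinate in $(-1,0)$. Taking $m=\lceil2\log n\rceil$ gives the four error bounds in the abstract, with probability at least $1-n^{-4}$.

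**Corollary 3.**

**(i)** Fix an integer $R\ge1$. Almost surely, for all large $n$ and all $\varphi\in\Gamma$, $f\in\bar\Gamma$,
$$
\sup_{|x|,|y|,t\le R}\Big|\tfrac1nh^\varphi(nx,\lfloor ny\rfloor,nt)-u^f(x,y,t)\Big|
\le\sup_{|x|,|y|\le3R}\Big|\tfrac1n\varphi(nx,\lfloor ny\rfloor)-f(x,y)\Big|+C_R\frac{(\log n)^{2/3}}{n^{1/3}} .
$$

**(ii)** Let $0<\varepsilon\le\frac12$ and $n\ge n_0(\varepsilon)$. Outside an event of probability at most $\exp(-c\,\varepsilon^6n^2/\log^3(1/\varepsilon))$, we have $\operatorname{Err}_n(\varphi,f)\le\|\varphi-f\|_n+\varepsilon n$ for all $\varphi,f$.

**(iii)** Take $f=-y/2$, $\varphi=\lfloor-y/2\rfloor$ and $n$ large. The inequality in (ii) fails with probability at least $e^{-2n^2}$. Moreover, $\operatorname{Err}_n(\varphi,f)\ge\frac14\sqrt{\log n}$ with probability tending to $1$.

Part (i) contains the main theorem of [L], which we do not use. Part (iii) shows that the speed $n^2$ is optimal, and that the planar bound is sharp up to a factor $\sqrt{\log n}$. I do not claim that the exponents $2/3$ and $1/2$ are optimal.

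### 1.4 Method

We first prove sub-Gaussian concentration for the droplet. This uses the displacement-rank idea of Beckermann and Townsend [BT], which was applied to prolate matrices in [KRD]. A droplet with a distant apex is nearly planar. So for each slope we obtain a nearly planar evolution driven by the given Poisson points.

Next, Menger's theorem strengthens the disagreement-chain argument of [L] to an approximate maximum principle, with failure probability $e^{-m^2}$. A related space-time locality principle appears in [LT].

Finally, we compare $h$ with inf- and sup-convolutions of $u$, in the spirit of error estimates for monotone schemes and homogenization [CL2, CI]. The penalty is logarithmic in the light-cone coordinates. This choice removes all dependence on the regularity of the data.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

## 2. Light-cone coordinates

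Put $a=t+x$ and $b=t-x$. Then $\preceq$ is the coordinatewise order and the Poisson intensity is $da\,db$. From now on we write $P=(a,b)$ and $Z=(P,y)=(a,b,y)$, with time $t=(a+b)/2$. Primed points have primed coordinates.

Let $s(\beta)=\sin(\pi\beta)/\pi$. A *plane* is a function $\ell=\text{const}+q_1a+q_2b-\beta y$ with $\beta\in[0,1]$. It is a *super-plane* if $\partial_t\ell\ge v(\nabla\ell)$, and a *sub-plane* if $\partial_t\ell\le v(\nabla\ell)$. Since $\partial_t\ell=q_1+q_2$ and $\partial_x\ell=q_1-q_2$,
$$
\begin{aligned}
\ell\text{ is a super-plane}&\iff q_1,q_2\ge0\ \text{ and }\ q_1q_2\ge s(\beta)^2,\\
\ell\text{ is a sub-plane}&\iff \min(q_1,q_2)\le0\ \text{ or }\ q_1q_2\le s(\beta)^2 .
\end{aligned}\tag{4}
$$

For $P$ with $t>0$ and $A,B>0$, define the *box* with top $P$ and sides $A,B$, and its *past boundary*, by
$$
\begin{aligned}
\mathcal B&=\{P':\ 0\le a-a'\le A,\ \ 0\le b-b'\le B,\ \ t'\ge0\},\\
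\partial\mathcal B&=\{P'\in\mathcal B:\ a-a'=A\ \text{ or }\ b-b'=B\ \text{ or }\ t'=0\}.
\end{aligned}
$$

We use the following standard facts [CL1, I]. Because $|v(\rho)-v(\rho')|^2\le(\rho_1-\rho_1')^2+4(\rho_2-\rho_2')^2$, equation (2) has a unique continuous viscosity solution for each continuous $f$. Any continuous subsolution $u$ and supersolution $\tilde u$ satisfy
$$
(u-\tilde u)(x,y,t)\le\sup\{(u-\tilde u)(x',y',0):\ |x'-x|\le t,\ |y'-y|\le2t\}.\tag{5}
$$

Let $u=u^f$ with $f\in\bar\Gamma$. Comparison with translates shows that $u(\cdot,\cdot,t)\in\bar\Gamma$. Since $v(\rho)\ge|\rho_1|$, the functions $u(x\pm(t-t_0),y,t_0)$ are subsolutions for $t>t_0$. Hence $u$ is nondecreasing in $a$ and in $b$.

Consequently, if a smooth function touches $u$ from above or below at a positive time, its gradient $(p_1,p_2,p_3)$ in $(a,b,y)$ satisfies
$$p_1,p_2\ge0,\qquad p_3\in[-1,0].\tag{6}$$

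**Lemma 4.** For every box with top $P$ and sides $A,B$,
$$u(P,y)\le\max_{\partial\mathcal B}u(\cdot,y)+2\sqrt{AB}+1.$$

*Proof.* Let $\gamma=\sqrt{B/A}$, $\epsilon>0$, and
$$\phi(Z')=\gamma a'+b'/\gamma+(y'-y)^2+\frac\epsilon{a-a'}+\frac\epsilon{b-b'}.$$
The function $u-\phi$ attains its maximum on $\{P'\in\mathcal B:a'<a,\ b'<b\}\times\mathbb R$. The derivatives of $\phi$ in $a'$ and $b'$ are positive, with product at least $1>\pi^{-2}$. By (4) and the subsolution property, the maximum is therefore attained on $\partial\mathcal B\times\mathbb R$. There we use $u(P',y')-(y'-y)^2\le u(P',y)+1$. Now let $\epsilon\to0$ and use the continuity of $u$ at $(P,y)$. ∎

## 3. The droplet

Extend the Poisson processes to negative times. The added points are used only in droplets. Our theorems concern positive times only, so by Fubini's theorem the added points can be frozen at the end without worsening any probability bound.

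The *droplet* $H^O$ with apex $O$ is the process (1) started at the time of $O$ from the profile $(-y)_+$, using only the Poisson points $P\succeq O$. We quote its one-point law.

**Known result** ([PS2, Proposition 2.2 and Section 3]; for the kernel see also [BOO]). Let $P-O=(a,b)$ with $a,b>0$. Put $\theta=\sqrt{ab}$ and $J_l=J_l(2\theta)$, where $J_l$ is the Bessel function. The set $\{i:H^O(P,i)-H^O(P,i+1)=1\}$ is determinantal with kernel
$$
K(i,j)=\sum_{k\ge1}J_{i+k}J_{j+k},\qquad (i-j)K(i,j)=\theta\,(J_iJ_{j+1}-J_{i+1}J_j).\tag{7}
$$
The operator $K$ is an orthogonal projection on $\ell^2(\mathbb Z)$.

Our sites are shifted by one relative to [PS2]. The case $a=b$ implies the general case, because $(a,b)\mapsto(\gamma a,b/\gamma)$ preserves both the order and the intensity. The height $H^O(P,y)$ is the number of points of this set in $[y,\infty)$.

Define
$$U(\theta,y)=\frac1\pi\int_0^\pi(2\theta\cos\phi-y)_+\,d\phi .$$

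**Lemma 5.** Let $m,\nu\ge1$ and $y$ be integers, and let $\Theta\ge\max(3m,\nu,\theta,|y|)$. Then $X=H^O(P,y)$ satisfies
$$
\mathbb P\Big(|X-U(\theta,y)|>C\big(m+\nu\log(\Theta/m)\big)\Big)\le9^{-\nu m}.
$$

*Proof.* **The mean.** By (7), $\mathbb EX=\sum_l(l-y)_+J_l^2$. By the Bessel addition formula, $(J_l^2)_{l\in\mathbb Z}$ is a symmetric probability distribution with characteristic function $J_0(4\theta\sin(\xi/2))$. For uniform $\phi$, the variable $2\theta\cos\phi$ is symmetric with characteristic function $J_0(2\theta\xi)$. The identity
$$z_+=\frac z2+\frac1\pi\int_0^\infty\frac{1-\cos z\xi}{\xi^2}\,d\xi$$
therefore gives
$$
|\mathbb EX-U(\theta,y)|\le\frac1\pi\int_0^\infty\big|J_0(2\theta\xi)-J_0(4\theta\sin(\xi/2))\big|\frac{d\xi}{\xi^2}.
$$
The range $\xi\ge1$ contributes $O(1)$. For $\xi\le1$, the bound $|J_0(z)|+|J_0'(z)|\le Cz^{-1/2}$ shows that the integrand is at most $C\min(1,\theta\xi^3)\,\theta^{-1/2}\xi^{-5/2}$. Rescaling $\xi$ by $\theta^{1/3}$ shows that the integral of this expression over $(0,\infty)$ is a finite absolute constant. Thus $\mathbb EX=U(\theta,y)+O(1)$.

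**The spectrum.** Let $K_y$ be the restriction of $K$ to $[y,\infty)$. It is trace class. By [HKPV, Theorem 7], $X$ has the law of a sum of independent Bernoulli variables whose parameters $\lambda_j$ are the eigenvalues of $K_y$.

Let $T=(K(i,j))_{i\ge y>j}$. Then $\|T\|\le1$ and $TT^*=K_y-K_y^2$. So the squared singular values of $T$ are the numbers $\lambda_j(1-\lambda_j)$, which we list in decreasing order.

Index the rows of $T$ by $\xi=i-y+\frac12>0$ and its columns by $\zeta=y-j-\frac12>0$. By (7), the matrix $(\xi+\zeta)T(\xi,\zeta)$ has rank at most $2$. Split $T=T_1+T_2+T_3$ according to whether $\xi<m$, $m<\xi\le11\Theta$, or $\xi>11\Theta$.

The matrix $T_1$ has rank at most $m$. For $l\ge9\Theta$ we have $|J_l|\le\theta^l/l!\le3^{-l}$, so
$$\|T_3\|_{HS}^2\le\sum_{i\ge9\Theta}K(i,i)\le\sum_{l\ge9\Theta}l\,9^{-l}\le9^{-\nu}.$$

For $T_2$, put $d=\lceil\log_2(11\Theta/m)\rceil$ and
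$$F(\xi)=\prod_{l=0}^{d-1}\frac{\xi-2^lm}{\xi+2^lm}.$$
Then $|F|\le1$ on $(0,\infty)$, and $|F|\le\frac13$ on $[m,11\Theta]$. Telescoping the identity
$$
1-\frac{(\xi-z)(\zeta-z)}{(\xi+z)(\zeta+z)}=\frac{2z(\xi+\zeta)}{(\xi+z)(\zeta+z)}
$$
shows that the matrix $(1-F(\xi)^kF(\zeta)^k)/(\xi+\zeta)$ has rank at most $kd$. Hence $T_2$ differs by a matrix of rank at most $2kd$ from the matrix $F(\xi)^kT_2(\xi,\zeta)F(\zeta)^k$, whose norm is at most $3^{-k}$.

So the $(2kd+1)$-th singular value of $T_2$ is at most $3^{-k}$ for every $k$. Summing over $k\ge\nu$, the squared Hilbert–Schmidt distance from $T_2$ to the matrices of rank at most $2\nu d$ is at most $3d\,9^{-\nu}$. Combining the three pieces gives
$$\sum_{j>m+2\nu d}\lambda_j(1-\lambda_j)\le8d\,9^{-\nu}.$$

**Concentration.** Among the Bernoulli variables with $j>m+2\nu d$, the probabilities of the less likely outcomes sum to at most $16d\,9^{-\nu}$. Put $k=m+48d$. The probability that at least $k$ of these outcomes occur is at most
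$$\frac{(16d\,9^{-\nu})^k}{k!}\le\Big(\frac{16e\,d\,9^{-\nu}}k\Big)^k\le9^{-\nu m}.$$
Otherwise $|X-\mathbb EX|\le m+2\nu d+k+16d$. ∎

## 4. Comparison with planes

Fix $n,m$ as in Theorem 1, and put
$$r=n/m,\qquad N=r^2n,\qquad\sigma=m^2/n,\qquad\mathcal S=\{P:\ a,b\le3n,\ t\ge0\}\subset[-3n,3n]^2 .$$
We choose $c_0$ last, so $r$ may be assumed to exceed any given absolute constant. The same then holds for $m$, since $m\ge\log n\ge\Lambda=\log r$.

Call $h:\mathcal S\times\mathbb Z\to\mathbb R$ an *evolution* if it has the following properties.

- **(E1)** $h$ is nondecreasing in $P$, and $0\le h(P,y)-h(P,y+1)\le1$.
- **(E2)** If $P\in\omega_y$, then $h(P,y)=\min\{h(P,y-1),h(P,y+1)+1\}$.
- **(E3)** If $t>0$, there is $P'\prec P$ in $\mathcal S$, with $t'=0$ or $P'\in\omega_y$, such that $h(P,y)\le h(P',y)+\mathbf 1_{P\in\omega_y}$.

Every $h^\varphi$ is an evolution. So is a droplet whose forward cone contains $\mathcal S$, even when its initial wedge is centred at another row. Adding a real constant preserves these properties.

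From now on every box has its top $P$ in $\mathcal S$ and has sides $A,B\le6n$. If $A=B=6n$, then $\partial\mathcal B$ lies at time $0$. For $Z=(P,y)$, put
$$\Sigma(Z;A,B)=\partial\mathcal B\times\{y'\in\mathbb Z:\ |y'-y|\le40(\sqrt{AB}+m)\}.$$

**Lemma 6 (approximate maximum principle).** With probability at least $1-\frac12e^{-m^2}$ the following holds. For any two evolutions $h,\tilde h$, any box, and any $|y|\le N$, there is $Z'\in\Sigma(Z;A,B)$ with
$$(h-\tilde h)(Z)\le(h-\tilde h)(Z')+2m.$$

*Proof.* Consider a rectangle with corners in $\sigma\mathbb Z^2\cap[-10n,10n]^2$ and area $\mathcal A$. Put $R=\lceil e^2\sqrt{\mathcal A}\rceil+m$. Given a row $y$ and a sign, a *chain* is a sequence $P_1\succ\dots\succ P_R$ in the rectangle with $P_j\in\omega_{y\pm j}$. The expected number of chains is
$$\mathcal A^R/(R!)^2\le(e^2\mathcal A/R^2)^R\le e^{-2m}.$$
By the formula for Poisson factorial moments, the expected number of $m$-tuples of pairwise disjoint chains is at most $e^{-2m^2}$.

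There are at most $n^C\le e^{Cm}$ choices of rectangle, sign and row $|y|\le N$. So, with the stated probability, no choice admits $m$ disjoint chains. By Menger's theorem, for each choice there is then a set of fewer than $m$ Poisson points that meets every chain.

Given a box, enclose it in such a rectangle with
$$\mathcal A\le(A+2\sigma)(B+2\sigma)\le AB+25m^2.$$
Then $R\le40(\sqrt{AB}+m)$. Mark at most $2m$ Poisson points so that every chain for the row $y$, of either sign, contains a marked point.

We construct a path starting at $Z$ and stop it when it reaches $\partial\mathcal B\times\mathbb Z$. From any other position $(P',y')$ it moves as follows.

1. Suppose $P'$ is an unmarked point of $\omega_{y'}$. Move to $(P',y'\pm1)$, choosing a row that attains the minimum in (E2) for $\tilde h$. By (E2) for $h$, the difference $h-\tilde h$ does not decrease.
2. Otherwise, stay in row $y'$ and move to the earlier point given by (E3) for $h$. If that point is outside $\mathcal B$, move instead to the point where the segment towards it meets $\partial\mathcal B$. By (E1) and (E3), $h-\tilde h$ decreases by at most $1$ if $P'$ is a marked point of $\omega_{y'}$, and does not decrease otherwise.

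The path cannot reach row $y\pm(R+1)$. If it did, its first passages from row $y\pm j$ to row $y\pm(j+1)$, for $1\le j\le R$, would form an unmarked chain.

Unless the path has stopped, a move of type 1 is followed by a move of type 2. A move of type 2 strictly decreases time and ends at a Poisson point or on $\partial\mathcal B$. Hence the path terminates, and it visits each marked point at most once. Its endpoint is the required $Z'$. ∎

Define the planar solutions $\ell_{\beta,\gamma}=s(\beta)(\gamma a+b/\gamma)-\beta y$.

**Lemma 7 (nearly planar evolutions).** With probability at least $1-\frac12e^{-m^2/\Lambda}$, for every $\beta\in[0,1]$ and $\gamma\in[1/r,r]$ there is an evolution $H$ such that $|H-\ell_{\beta,\gamma}|\le Cm$ on $\mathcal S\times\{|y|\le2N\}$.

*Proof.* Changing $\beta$ and $\gamma$ by at most $r^{-3}$ changes $\ell_{\beta,\gamma}$ by $O(m)$ on this set. It therefore suffices to treat a net of $O(r^7)$ pairs.

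Fix a pair, and put
$$\Theta_0=r^9m,\qquad O=(-\Theta_0/\gamma,\,-\Theta_0\gamma),\qquad y_*=\lfloor2\Theta_0\cos\pi\beta\rfloor.$$
Let $H$ be the droplet with apex $O$ and initial profile $(-y-y_*)_+$. Lemma 5 compares $H(P,y)$ with $U(\theta,y+y_*)$. Here, for $P\in[-3n,3n]^2$,
$$
\theta=\sqrt{(\Theta_0+\gamma a)(\Theta_0+b/\gamma)}=\Theta_0+\tfrac12(\gamma a+b/\gamma)+O(N^2/\Theta_0).
$$

The gradient of $U$ at $(\theta,z)$ is $(2s(\beta'),-\beta')$, where $\cos\pi\beta'$ is $z/(2\theta)$ truncated to $[-1,1]$. This gradient is a $\frac12$-Hölder function of $z/\theta$. Expand $U$ at $(\Theta_0,2\Theta_0\cos\pi\beta)$. For $P\in[-3n,3n]^2$ and $|y|\le3N$, we obtain
$$
U(\theta,y+y_*)=\text{const}+\ell_{\beta,\gamma}(P,y)+O(N^{3/2}\Theta_0^{-1/2}).
$$
The error term is $O(m)$, because $N=r^3m$. Subtract the constant from $H$.

Take a grid in $[-3n,3n]^2$ that includes the corners, has mesh at most $m/r$, and has $O(r^4)$ points. Take the $O(r^3)$ rows in $m\mathbb Z\cap[-3N,3N]$. For every pair in the net, apply Lemma 5 at each of these points and rows, with $\Theta=3\Theta_0$ and $\nu=\lceil8m/\Lambda\rceil$.

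There are at most $r^{15}$ applications, and $\nu\log(\Theta/m)\le Cm$. Since $m\ge\Lambda$, the total failure probability is at most
$$e^{15\Lambda}\,9^{-8m^2/\Lambda}\le\tfrac12e^{-m^2/\Lambda}.$$
Finally, $H$ is monotone in each coordinate, and $\ell_{\beta,\gamma}$ varies by $O(m)$ on each grid cell. So the estimate extends from the grid to the whole set. ∎

Let $\Omega_{n,m}$ be the intersection of the events in Lemmas 6 and 7. It has the probability required in Theorem 1. **The rest of the proofs of Theorems 1 and 2 is deterministic and takes place on this event.**

**Proposition 8.** There is an absolute constant $C_0$ such that the following holds for every evolution $h$, every box, and every $|y|\le N$.

1. If $\ell$ is a super-plane, some $Z'\in\Sigma(Z;A,B)$ satisfies $h(Z)-h(Z')\le\ell(Z)-\ell(Z')+C_0m$.
2. If $\ell$ is a sub-plane, some $Z'\in\Sigma(Z;A,B)$ satisfies $h(Z)-h(Z')\ge\ell(Z)-\ell(Z')-C_0m$.

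*Proof.* For $\ell=\ell_{\beta,\gamma}$ with $\gamma\in[1/r,r]$, both statements follow from Lemmas 6 and 7. We reduce to this case. Write $s=s(\beta)$, and note that $a-a'$ and $b-b'$ lie in $[0,6rm]$.

Let $\ell$ be a super-plane. There is $\gamma\in[1/r,r]$ with $s\gamma\le q_1+1/r$ and $s/\gamma\le q_2+1/r$. Indeed, take $\gamma=1$ if $s=0$, and otherwise truncate $\sqrt{q_1/q_2}$ to $[1/r,r]$. The increment of $\ell_{\beta,\gamma}$ from $Z'$ to $Z$ then exceeds that of $\ell$ by at most $12m$.

Let $\ell$ be a sub-plane. If $q_1\le1/r$, take $Z'\in\Sigma(Z;A,B)$ with $b'=b$ and $y'=y$. Then
$$h(Z)-h(Z')\ge0\ge\ell(Z)-\ell(Z')-6m.$$
The case $q_2\le1/r$ is symmetric. In the remaining case, $\gamma=\sqrt{q_1/q_2}$ satisfies $s\gamma\ge q_1>1/r$ and $s/\gamma\ge q_2>1/r$. Hence $\gamma\in[1/r,r]$, and the increment of $\ell_{\beta,\gamma}$ is at least that of $\ell$. ∎

Taking $\ell=0$ and using (E1) gives the analogue of Lemma 4:
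$$h(P,y)\le\sup_{\partial\mathcal B}h(\cdot,y)+C(\sqrt{AB}+m).\tag{8}$$

## 5. Proof of Theorem 1

Fix $\varphi$, $f$, and a point $Z_0=(P_0,y_0)$ with $|x_0|,|y_0|\le n$ and $0<t_0\le n$.

### Step 1. Reduction

The value $h^\varphi(Z_0)$ depends on $\varphi$ only through its restriction to $I\times\mathbb Z$, where $I=[x_0-t_0,x_0+t_0]$. Let $\tilde\varphi(x,y)=\varphi(\pi_I(x),y)$, where $\pi_I(x)$ is the point of $I$ nearest to $x$.

Choose a finite subdivision of $I$ so fine that, in each row $|y|\le2N$, the oscillation of $\varphi$ on every closed cell is at most $1$. Let $g$ be the bilinear interpolation of $\varphi$ on this subdivision times $\mathbb Z$, extended by $g(x,y)=g(\pi_I(x),y)$.

Then $g\in\bar\Gamma$, and $|g-\tilde\varphi|\le1$ in the rows $|y|\le2N$. By (5),
$$|u^g-u^f|(Z_0)\le\|\varphi-f\|_n+2.$$
Write $h=h^{\tilde\varphi}$ and $u=u^g$. It suffices to prove that $|h-u|(Z_0)\le C(n^2m\Lambda)^{1/3}$.

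We need two preliminary estimates. First, apply Lemma 4 and (8) with $A=B=6n$, together with monotonicity. Both $h(P,y)$ and $u(P,y)$ are then within $Cn$ of $\max_{|x'-x|\le t}\tilde\varphi(x',y)$. Hence
$$|h-u|\le Cn\quad\text{on }\mathcal S\times\{|y|\le N\}.\tag{9}$$

Second, put $Z_1=Z_0+(\sigma,\sigma,0)$. Then
$$h(Z_1)\le h(Z_0)+Cm,\qquad u(Z_1)\le u(Z_0)+Cm.\tag{10}$$
To see this, consider the box with top $P_0+(\sigma,0)$ and sides $\sigma,6n$. A point of its past boundary either satisfies $P'\preceq P_0$, or lies at time $0$ to the right of $I$, where the initial data are constant in $x$. In both cases the value of $h$ in row $y_0$ is at most $h(Z_0)$, and likewise for $u$.

Since $\sigma n=m^2$, Lemma 4 and (8) bound the increase from $P_0$ to $P_0+(\sigma,0)$ by $Cm$. Repeating the argument with the box of top $P_0+(\sigma,\sigma)$ and sides $6n,\sigma$ proves (10).

### Step 2. The penalty

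Put
$$L=m(r/\Lambda)^{1/3},\qquad\delta=L^2/m,\qquad\eta=(C_1+1)\,m/L,$$
where $C_1$ is the absolute constant appearing in (15) below, which does not depend on $\eta$. For large $r$ we have $m\le L\le\delta/2$, $\delta\le n$ and $\eta\le1$. Also
$$\delta\Lambda+\eta n+m\le C(n^2m\Lambda)^{1/3}.\tag{11}$$

For $Q\in(0,\infty)^2\times\mathbb R$, define
$$\psi(Q)=\sum_{i=1}^2\Big(Q_i-\delta\log\frac{Q_i}\delta\Big)+\frac{Q_3^2}{2\delta}.$$
The function $\psi(Q)-|Q_3|$ has compact sublevel sets, and
$$\psi(Q)\ge|Q_3|+\delta,\qquad\psi(\sigma,\sigma,0)\le C\delta\Lambda.\tag{12}$$

Write $p=-\nabla\psi(Q)$, so that $1+p_i=\delta/Q_i$ for $i=1,2$. When $p_1,p_2\ge0$, we use the box sides
$$A=\frac L{1+p_1}=\frac{Q_1L}\delta,\qquad B=\frac L{1+p_2}=\frac{Q_2L}{\delta}.\tag{13}$$
Both are at most $L$.

For $Z'\in\Sigma(Z;A,B)$, the displacement $D=Z-Z'$ satisfies $|D_3|\le80L$ and $0\le D_i\le Q_iL/\delta\le Q_i/2$ for $i=1,2$. The Hessian of $\psi$ is $\operatorname{diag}(\delta/Q_1^2,\ \delta/Q_2^2,\ 1/\delta)$. Taylor's formula and $L^2/\delta=m$ therefore give
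$$\psi(Q\pm D)\le\psi(Q)\mp p\cdot D+Cm.\tag{14}$$
This bound is uniform in the slope $p$, however large $p$ is.

### Step 3. The upper bound

Define
$$w(Z)=\min_Q\{u(Z+Q)+\psi(Q)\},\qquad\Psi=h-w-4\eta t .$$
Since $u(Z+Q)\ge u(Z)-|Q_3|$, the minimum is attained and $w\ge u+\delta$. Thus $\Psi\le0$ at time $0$ in the rows $|y|\le2N$. By (9), $\Psi\le Cn$ on $\mathcal S\times\{|y|\le N\}$.

**Claim.** If $Z\in\mathcal S\times\{|y|\le N\}$ and $\Psi(Z)>C_1m$, there is $Z'\in\mathcal S\times\mathbb Z$ with $|y'-y|\le80L$ and $\Psi(Z')\ge\Psi(Z)+m$.

Such a $Z$ has positive time. Let $Q$ be a minimizer for $Z$. The function $Y\mapsto w(Z)-\psi(Y-Z)$ touches $u$ from below at $Z+Q$, with gradient $p$. By (6) and the supersolution property, $p$ is the gradient of a super-plane.

Put $q_i=(1-\eta)p_i+\eta$ for $i=1,2$, and $q_3=p_3=-\beta$. The set $\{q_1,q_2\ge0,\ q_1q_2\ge s(\beta)^2\}$ is convex and contains $(1,1)$. So $q$ is also the gradient of a super-plane.

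Proposition 8, with the sides (13), gives $Z'=Z-D$ such that
$$h(Z)-h(Z')\le q\cdot D+C_0m.$$
Using $Q+D$ as a competitor for $Z'$ and applying (14), we also get
$$w(Z')\le w(Z)-p\cdot D+Cm.$$
Since $4\eta(t-t')=2\eta(D_1+D_2)$, these inequalities give
$$\Psi(Z')-\Psi(Z)\ge\eta\big[(1+p_1)D_1+(1+p_2)D_2\big]-C_1m\tag{15}$$
with an absolute constant $C_1$.

In particular $\Psi(Z')>0$, so $t'>0$. Hence $D_1=A$ or $D_2=B$, and the right side of (15) is at least $\eta L-C_1m=m$. This proves the claim.

Suppose $\Psi(Z_0)>C_1m$, and iterate the claim. After $O(r)$ steps, $\Psi$ exceeds its upper bound $Cn$. During these steps $|y|\le n+O(rL)\le N$, so the claim and the upper bound both remain applicable. This contradiction shows that $\Psi(Z_0)\le C_1m$. Therefore
$$h(Z_0)\le u(Z_1)+\psi(\sigma,\sigma,0)+4\eta n+C_1m\le u(Z_0)+C(n^2m\Lambda)^{1/3},$$
by (10)–(12).

### Step 4. The lower bound

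For $t>0$, now define
$$w(Z)=\max_{Q:\ Q_1+Q_2\le2t}\{u(Z-Q)-\psi(Q)\},\qquad\Psi=w-h-4\eta t .$$
The maximum is attained and $w\le u$. So again $\Psi\le Cn$ on $\mathcal S\times\{|y|\le N\}$. We prove the same claim for this $\Psi$, with $Z$ and $Z'$ at positive times.

Let $Q$ be a maximizer for $Z$. If $Z-Q$ is at time $0$, with horizontal coordinate $x'$, then (12) gives
$$w(Z)\le g(x',y)-\delta\le\tilde\varphi(x',y)\le h(Z).$$
This contradicts $\Psi(Z)>0$. So $Z-Q$ has positive time, and $Y\mapsto w(Z)+\psi(Z-Y)$ touches $u$ from above there. Its gradient $p$ satisfies (6) and is the gradient of a sub-plane.

Put $q_i=(1+\eta)p_i-\eta$ for $i=1,2$, and $q_3=p_3=-\beta$. Then $q$ is also the gradient of a sub-plane. Otherwise $(q_1,q_2)$ and $(1,1)$ would both lie in the convex set $\{q_1,q_2>0,\ q_1q_2>s(\beta)^2\}$, and so would their convex combination $(p_1,p_2)$.

Proposition 8, with the sides (13), gives $Z'=Z-D$ such that
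$$h(Z)-h(Z')\ge q\cdot D-C_0m.$$
Since $D_i\le Q_i/2$ for $i=1,2$, we have $t'>0$, and $Q-D$ is an admissible competitor for $Z'$. By (14),
$$w(Z')\ge w(Z)-p\cdot D-Cm.$$
These inequalities give (15) again, and the claim follows.

Iterating from $Z_1$ shows, as before, that $\Psi(Z_1)\le C_1m$. Hence
$$u(Z_0)-\psi(\sigma,\sigma,0)\le w(Z_1)\le h(Z_1)+8\eta n+C_1m .$$
By (10)–(12), $u(Z_0)\le h(Z_0)+C(n^2m\Lambda)^{1/3}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Write $h=h^\varphi$ and $u=u^f$.

**(a)** Here $u$ is both a super-plane and a sub-plane. Apply Proposition 8 with $A=B=6n$, for which $Z'$ is at time $0$.

**(b)** Put $L=\sqrt{nm/\kappa}\in[m,n]$. At any $Z$ with $0<t\le n$, the tangent plane $\ell$ of $u$ solves the equation. On $\Sigma(Z;L,L)$ we have $|u-\ell|\le C\kappa L^2/n=Cm$. Proposition 8 therefore gives $Z'\in\Sigma(Z;L,L)$ with
$$|h-u|(Z)\le|h-u|(Z')+Cm.$$
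Either $t'=0$ or $t'\le t-L/2$. The iteration thus reaches time $0$ in at most $3n/L$ steps, and stays in $|y|\le Cn\le N$. The accumulated error is at most $Cmn/L=C\sqrt{\kappa nm}$.

**(c)** In this part, $C'$ denotes constants depending on $\rho_\pm$ and $\alpha$. Let $\ell_\pm=\rho_\pm\cdot(x,y)+tv(\rho_\pm)$. The function $\max(\ell_+,\ell_-)$ is a subsolution. Its subgradients are convex combinations of the gradients of $\ell_\pm$, so by (3) it is also a supersolution. It therefore equals $u$. Applying Proposition 8(2) to $\ell_\pm$ with $A=B=6n$ gives
$$h\ge u-\|\varphi-f\|_\infty-C_0m.$$

For the upper bound, let $M\ge m$ be chosen below, and put
$$G(k)=\max_{0<\lambda<1}\{\lambda k+M\log(\lambda(1-\lambda))\},\qquad w=\ell_-+G(\ell_+-\ell_-).$$
The maximizer is $\lambda=G'(k)$, and it satisfies $k\lambda(1-\lambda)=M(2\lambda-1)$. It follows that
$$
\frac M4\le(M+|k|)\lambda(1-\lambda)\le M,\qquad0\le G''(k)\le\frac{2M}{(M+|k|)^2},\qquad0\le k_+-G(k)\le CM\log\Big(2+\frac{|k|}M\Big).
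$$

At a point $Z$ with $t>0$, let $k=(\ell_+-\ell_-)(Z)$ and $\lambda=G'(k)$. By (3), the tangent plane of $w$ at $Z$, minus $\alpha\lambda(1-\lambda)t$, is a super-plane.

Use the sides $A=B=L=\min\{\epsilon(M+|k|),6n\}$, where $\epsilon M\ge m$. For small $\epsilon$, the function $\ell_+-\ell_-$ varies by at most $(M+|k|)/2$ between $Z$ and $\Sigma(Z;L,L)$. Proposition 8 and Taylor's formula then give $Z'\in\Sigma(Z;L,L)$ with
$$(h-w)(Z)\le(h-w)(Z')+C'\epsilon^2M+C_0m-\alpha\lambda(1-\lambda)(t-t').$$
If $t'>0$, then $L<6n$ and $t-t'\ge L/2$. In that case the subtracted term is at least $\alpha\epsilon M/8$.

Choose $\epsilon$ small and then $M/m$ large, both depending only on $\rho_\pm$ and $\alpha$, so that
$$\alpha\epsilon M/8\ge C'\epsilon^2M+C_0m.$$
Then $h-w$ does not decrease along the iteration, except at the final step to time $0$, where it loses at most $C'm$.

Every other step decreases time by at least $L/2\ge m/2$, and each step changes $y$ by at most $80L$. So the iteration terminates and stays in $|y|\le Cn\le N$. At its endpoint $|k|\le C'n$, so there $h-w\le\|\varphi-f\|_\infty+C'm\Lambda$. Since $w\le u$, this proves (c). ∎

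## 7. Proof of Corollary 3

**(i)** The solution with initial data $nf(\cdot/n)$ is $nu^f(\cdot/n)$. Apply Theorem 1 to these data, with $Rn$ in place of $n$ and $m=\lceil2\log(Rn)\rceil$. The failure probability is at most $n^{-4}$, so the Borel–Cantelli lemma applies. Rounding $ny$ costs at most $1/n$.

**(ii)** Apply Theorem 1 with $m=\lceil c_1\varepsilon^3n/\log(1/\varepsilon)\rceil$, where $c_1$ is a small absolute constant. Then $\Lambda\le C\log(1/c_1)\log(1/\varepsilon)$. The error term is at most $C(c_1\log(1/c_1))^{1/3}\varepsilon n\le\varepsilon n$, and $m^2/\Lambda\ge c\,\varepsilon^6n^2/\log^3(1/\varepsilon)$.

**(iii)** Here $u^f=-y/2+2t/\pi$ and $\|\varphi-f\|_\infty=\frac12$. With probability $e^{-2t^2}$, the process $\omega_y$ has no point of positive time in the backward cone of the point with $x=0$ and time $t$. On that event the height at this point is still $\varphi(0,y)$, so the error is at least $2t/\pi$.

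Taking $t=n$ proves the first assertion, since $2/\pi>\frac12$. For $t=\frac12\sqrt{\log n}$ the event has probability $n^{-1/2}$, independently in each row. So it occurs in some row $|y|\le n$ with probability tending to $1$, which proves the second assertion. ∎
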